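# Minimax online covariance estimation under state-dependent Markovian sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately the limiting covariance of averaged Stochastic Gradient Descent (SGD) can be estimated from $n$ stochastic gradients in dimension $d$. The data form a Markov chain that reacts to the deployed parameter, and the learner may choose what to deploy. Let the mean gradient have Hölder smoothness $s\ge2$, and put $\beta=(s-1)/(2s)$. Under fast mixing, the minimax rate is $(d/n)^\beta$ for the average error of the $d$ marginal variances. With sub-Gaussian noise it is $(d^2/n)^\beta$ in operator norm. For one prespecified functional it is $n^{-\beta}+\sqrt{d/n}$, provided that the Jacobian is symmetric or $d$ is polynomially below $n^{1/4}$. The exponent $\beta$ starts at $1/4$ and approaches $1/2$. The exponent previously known in this setting is $1/8$, and no estimator based on the usual SGD trajectory can exceed $1/4$. For contractions in the maximum norm, we estimate all entries simultaneously at rate $(\log d)^2n^{-\beta}$. As an application, we obtain confidence intervals of Polyak–Ruppert width for $d=o(n^{1-1/s})$, using $O(d)$ memory and one gradient per observation.

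## 1 Introduction

In many learning problems the data respond to the model being trained. The target is then an equilibrium $\theta^*\in\mathbb R^d$ defined by
$$h(\theta^*)=0,\qquad h(\theta):=\mathbb E_{x\sim\pi_\theta}[\nabla F(\theta,x)].\tag{1.1}$$
Here $F$ is a loss and $\pi_\theta$ is the invariant law of a Markov kernel $P_\theta$. When the kernel is free of $\theta$, (1.1) is the first-order condition of risk minimization. Otherwise $\theta^*$ is a performatively stable point (Perdomo et al., 2020; Li and Wai, 2022).

SGD draws $x_k\sim P_{\theta_{k-1}}(x_{k-1},\cdot)$ and sets $\theta_k=\theta_{k-1}-\eta_k\nabla F(\theta_{k-1},x_k)$, with $\eta_k\asymp k^{-a}$ and $1/2<a<1$. Under regularity conditions, its running average satisfies (Polyak and Juditsky, 1992; Liang, 2010)
$$\sqrt n(\bar\theta_n-\theta^*)\Rightarrow N(0,\Sigma),\qquad \Sigma=A^{-1}S(\theta^*)A^{-\top},\qquad A=\nabla h(\theta^*).\tag{1.2}$$
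The matrix $S(\theta)$ is the long-run covariance of the gradients when $\theta$ is held fixed. The Jacobian $A$ includes the response of $\pi_\theta$ to $\theta$. It need not be symmetric, and Hessians of $F$ do not determine it.

Roy and Balasubramanian (2023) bounded the error of the online batch-means estimator of $\Sigma$ in this setting by nearly $\sqrt d\,n^{-1/8}$. They asked for faster rates, and for polylogarithmic dependence on $d$ in the case of functionals. Ni and Huo (2026) and Belomestny, Naumov and Samsonov (2026) later showed that no function of the SGD trajectory can beat $n^{-(1-a)/2}$, even with independent data. That obstruction comes from where SGD places its iterates. It leaves open the following question.

> Among all online algorithms that observe one gradient per sample, how accurately can $\Sigma$ be estimated, as a function of $n$ and $d$?

We answer it for the marginal variances and for the operator norm in Theorems 2.1, 2.2 and 2.4. Theorem 2.3 treats a single functional.

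### 1.1 Online algorithms under Markovian sampling

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and let $\Theta=\{\theta:\|\theta\|\le3\}$. At step $k\le n$, an *online algorithm* chooses $\theta_{k-1}\in\Theta$ using past gradients and its own randomness. The chain moves to $x_k\sim P_{\theta_{k-1}}(x_{k-1},\cdot)$, and the algorithm sees $\nabla F(\theta_{k-1},x_k)$. It cannot reset the chain or evaluate a sample twice.

Our procedures use parameters that are specified in Section 2. These are a step size $\gamma$, a contraction factor $\rho$, the smoothness $s$, a burn-in length $B$ and a noise dimension $D$. Put $q=\lceil s\rceil-1$ and $\omega=\rho^{-1/s}$. An integer $N$ sets the sampling budget. There are five subroutines.

- **Mean$(\theta,m)$.** Hold $\theta$ for $B+m$ steps and average the last $m$ gradients.

- **Pilot.** Start from $p=0$, and let $T_0=\lceil\log n/\log(1/\rho)\rceil$. For $j=T_0-1,\dots,0$, replace $p$ by $p-\gamma\,\mathrm{Mean}(p,\lceil N\rho^j\rceil)$, and reset it to $0$ if its norm exceeds $2$. The final $p$ is used by all later calls.

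- **Batch$(m)$.** Hold $p$ for $m+3B$ steps and discard the first $B$ gradients. Of the remaining $m+2B$, record the sum of the middle $m$ and the sum of all. Do this twice, subtract the second pair of sums from the first, and divide by $m$. Return the resulting pair $(y,y')$.

- **Probe$(u,r,m)$.** Let $e=u/\|u\|$, or a fixed unit vector if $u=0$. For $i=0,\dots,q$, put $t_i=-1+2i/q$ and $Y_i=\mathrm{Mean}(p+t_ire,m)$. Let $\sum_{j=0}^qc_jt^j$ be the polynomial through the points $(t_i,Y_i)$. Return $\hat H_j(u)=(\|u\|/r)^jc_j$ for $j=1,\dots,q$.

- **Solve$(y,r,m)$.** Let $T=\min\{t\ge0:r\omega^t>1\}$ and $u_0=\gamma y$. For $t<T$, call Probe$(u_t,r\omega^t,\lceil m\omega^{-t}\rceil)$ and set $u_{t+1}=u_t-\gamma\hat H_1(u_t)$. Return $u_0+\dots+u_{T-1}$.

Write $\mathrm{sym}(X)=(X+X^\top)/2$.

> **Algorithm 1 (Preconditioned batch means).**
> **Input:** a budget $N$ and a radius $r\in(0,1]$.
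> 1. Run Pilot. Set $m=\lceil D/r^2+B\log n\rceil$ and $K=\lfloor N/m\rfloor$.
> 2. For $k=1,\dots,K$, compute $(y_k,y_k')=\mathrm{Batch}(m)$, then $z_k=\mathrm{Solve}(y_k,r,m)$, then $z_k'=\mathrm{Solve}(y_k',r,m)$.
>
> **Output:** $\displaystyle\hat\Sigma=\frac m{2K}\sum_{k=1}^K\mathrm{sym}(z_kz_k'^\top)$.

**A note about cost.** Summing geometric series shows that Pilot uses $O(N+B\log n)$ observations. Likewise, Solve uses $O(m+B\log n)$ when $r\ge n^{-1/2}$. Under the hypotheses of its theorem, each covariance estimator below therefore uses at most $c_0N$ observations, for an integer $c_0=c_0(s,\rho)$. Throughout, we assume $n\ge3$ and $B\log n\le N\le n/c_0$. Algorithm 1 stores $O(d)$ numbers if only the diagonal of $\hat\Sigma$, or one quadratic form, is required.

### 1.2 Motivating application

Consider a population whose state moves gradually toward a best response $\Gamma(\theta)$:
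$$x_k=\tfrac12x_{k-1}+\tfrac12\big(\Gamma(\theta_{k-1})+w_k\big),\qquad x_0=0,$$
with independent $w_k\sim N(0,I)$. For $F(\theta,x)=\frac12\|\theta-x\|_2^2$, we get $h(\theta)=\theta-\Gamma(\theta)$, $S\equiv I$ and $A=I-\nabla\Gamma(\theta^*)$. The Hessian of the loss is the identity, so $\Sigma$ can be learned only from the reaction of the population.

If $\Gamma$ is a smooth $\rho$-contraction with $\|\Gamma(0)\|\le1-\rho$, our assumptions hold with $B=O(\log(nd))$. In the Euclidean norm they hold with $D=d$, and in the maximum norm with $D=\log(2d)$. The latter case covers network responses $\Gamma_j(\theta)=\varphi_j(\sum_iW_{ji}\theta_i)$, where $\sum_i|W_{ji}|\le1$ and the $\varphi_j$ are uniformly smooth with $|\varphi_j'|\le\rho$.

### 1.3 Our contributions

Let $\beta=(s-1)/(2s)$. The following summary omits additive mixing terms, which are displayed in Section 2.

**Informal Statement.** *Let $h$ be strongly monotone and $s$-smooth. Over all online algorithms, the minimax error is:*

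1. *$(d/n)^\beta$ for the marginal variances, averaged over coordinates;*
2. *$(d^2/n)^\beta$ in operator norm, under sub-Gaussian noise;*
3. *$n^{-\beta}+\sqrt{d/n}$ for one prespecified variance $v^\top\Sigma v$, if $\nabla h$ is symmetric or $d\le n^{1/4-\iota}$ for some $\iota>0$.*

*If the assumptions hold in the maximum norm instead, the largest entrywise error is $O((\log d)^2n^{-\beta})$.*

At $s=2$ the operator-norm rate is $\sqrt d\,n^{-1/4}$. For $s>2$ it passes the trajectory barrier. The marginal variances remain estimable for $d=o(n)$, although the matrix is not estimable once $d\gtrsim\sqrt n$. Polylogarithmic dependence on $d$ is attainable in the maximum norm. In the Euclidean setting it cannot hold over the whole range of dimensions, even for one functional.

Three features of the construction lead to these rates.

- Algorithm 1 never estimates $A$. It applies an approximate inverse Jacobian to batches of gradient noise, which remains possible when the Jacobian itself cannot be learned.
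- Solve probes at prescribed radii, so its errors are proportional to the current term of a Neumann series. Increasing the radius while shrinking the batch avoids a multiplicative logarithm.
- The outer product uses two separate solves. Their noise may be as large as the signal, but it contributes no bias.

### 1.4 Prior works on inference for SGD

For independent data, Chen et al. (2020) introduced plug-in and batch-means estimators, and Zhu, Chen and Wu (2023) gave a fully online version of batch means. Wei et al. (2026) reduced its bias. Ni and Huo (2026) attained $n^{-(1-a)/2}$ by regressing increments on iterates. Plug-in estimators are faster, but they rely on stochastic Hessians, which do not identify $A$ under state-dependent sampling.

For dependent data, Samsonov et al. (2025) analyzed a block bootstrap for linear recursions with Markovian noise. Li et al. (2025) used policy perturbations to estimate variances in performative prediction. Holding a deployment fixed for many steps follows Mendler-Dünner et al. (2020).

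The closest predecessor of Algorithm 1 is the method of Li et al. (2018). They estimate sandwich covariances from approximate Newton steps computed by gradient differences on a stored data set. Estimating slopes by finite differences within stochastic approximation goes back to Venter (1967), and the exponent $\beta$ is familiar from Polyak and Tsybakov (1990). Stochastic Neumann series were used by Agarwal, Bullins and Hazan (2017). The padded sums in Batch act like the flat-top windows of Politis and Romano (1995).

The threshold $d=o(n^{1-1/s})$ is known for smooth functionals of a mean (Koltchinskii and Zhilova, 2021). Our bias correction adapts the sample-splitting idea of Koltchinskii and Li (2023); see also Chang and Kuchibhotla (2026). For offline $Z$-estimators with independent data, Lin et al. (2024) showed that the plug-in estimator breaks down at $d\asymp\sqrt n$, and that the jackknife reaches about $n^{2/3}$.

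## 2 Main Results

A *unit functional* is a vector whose dual norm is at most one. Derivatives carry the operator norms induced by $\|\cdot\|$. For a random vector, scalar or matrix, write $[X]_k=(\mathbb E\|X\|^k)^{1/k}$. We measure risk by $\mathbb E_1X:=\mathbb E\min(X,1)$ in both the upper and the lower bounds.

**Assumption 2.1.** We have $\|\theta^*\|\le1$. For some $\gamma>0$ and $\rho\in(0,1)$, $\|I-\gamma\nabla h(\theta)\|\le\rho$ on $\Theta$.

In the Euclidean norm, the contraction condition holds whenever $h$ is Lipschitz and strongly monotone. The unit radius is a choice of scale.

**Assumption 2.2.** For some $s\ge2$, the map $h$ is $q=\lceil s\rceil-1$ times differentiable. On $\Theta$,
$$\max_{1\le j\le q}\|\nabla^jh(\theta)\|\le L,\qquad\|\nabla^qh(\theta)-\nabla^qh(\theta')\|\le L\|\theta-\theta'\|^{s-q}.$$

**Assumption 2.3.** There are a function $V\ge1$ and numbers $\bar V,\tau>0$ such that, for all $\theta\in\Theta$, $x$ and $k\ge1$,
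$$\|P_\theta^k(x,\cdot)-\pi_\theta\|_{TV}\le V(x)e^{-k/\tau},\qquad\pi_\theta(V)\le\bar V,\qquad\mathbb EV(x_0)\le\bar V.$$
We take any integer $B\ge\tau\log(\bar Vn^4)$.

For the stationary chain with kernel $P_\theta$, let $\xi_i=\nabla F(\theta,x_i)-h(\theta)$ and $S(\theta)=\sum_{i\in\mathbb Z}\mathbb E\xi_0\xi_i^\top$.

**Assumption 2.4.** There are $D\ge1$ and finite constants $(\sigma_k)_{k\ge2}$ such that, for all $\theta\in\Theta$, $m\ge1$ and unit functionals $u,v$,
$$\Big[\sum_{i=1}^m\xi_i\Big]_k\le\sigma_k\sqrt{Dm},\qquad\Big[\sum_{i=1}^mv^\top\xi_i\Big]_k\le\sigma_k\sqrt m,\qquad|u^\top(S(\theta)-S(\theta^*))v|\le L\|\theta-\theta^*\|.$$
We call the noise *sub-Gaussian* if $\sigma_k\le\sigma\sqrt k$ for some $\sigma$.

**Remark 1 (On the assumptions).** In the Euclidean norm, the second inequality of Assumption 2.4 implies the first with $D=d$, by Minkowski's inequality. We require more moments than Roy and Balasubramanian (2023), and more smoothness when $s>2$. On the other hand, regularity of $\theta\mapsto P_\theta$ enters only through $h$ and $S$.

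Constants in $\lesssim$ depend only on $s,\gamma,\rho,L,(\sigma_k)$, the moment order, and the number $\iota$ below. They do not depend on $n,N,d,D$ or $B$. For a $d\times d$ matrix $X$, define
$$\mathcal L_0(X)=|X_{11}|,\qquad\mathcal L_1(X)=\frac1d\sum_{j=1}^d|X_{jj}|,\qquad\mathcal L_2(X)=\|X\|_{\mathrm{op}},$$
where $\|\cdot\|_{\mathrm{op}}$ is the spectral norm.

**Theorem 2.1 (Entries and marginal variances).** *Let Assumptions 2.1–2.4 hold, and run Algorithm 1 with $m\le N$.*

*(a) For any norm and any fixed unit functionals $u,v$,*
$$\mathbb E_1|u^\top(\hat\Sigma-\Sigma)v|\lesssim\sqrt{m/N}+\sqrt D\,r^{s-1}.$$

*(b) For the Euclidean norm with $D=d$,*
$$\mathbb E_1\mathcal L_1(\hat\Sigma-\Sigma)\lesssim\sqrt{m/N}+r^{s-1}.$$

*(c) For the maximum norm,*
$$\mathbb E_1\max_{i,j}|\hat\Sigma_{ij}-\Sigma_{ij}|\lesssim D\Big(\sqrt{m\log(2d)/N}+r^{s-1}\Big).$$

**Remark 2.** Take $N=\lfloor n/c_0\rfloor$. With $r=(d/N)^{1/(2s)}$, part (b) gives
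$$(d/n)^\beta+\sqrt{B\log n/n}.$$
With $r=N^{-1/(2s)}$ and $B\log n\lesssim Dn^{1/s}$, part (a) gives $\sqrt D\,n^{-\beta}$. If also $D=\log(2d)$, part (c) gives $\log^2(2d)\,n^{-\beta}$.

The next two theorems use the Euclidean norm, with $D=d$ and $dB\le N$. Set $\lambda=1$ for sub-Gaussian noise. Otherwise set $\lambda=d^\iota$ for any fixed $\iota>0$.

After Pilot, draw $O=[o_1,\dots,o_d]$ uniformly from $SO(d)$. Call Probe$(o_j,r,\lfloor N/d\rfloor)$ for each $j$, with $r=(\lambda d^2/N)^{1/(2s)}$. Then call Batch$(B)$ a total of $K_1=\lfloor N/B\rfloor$ times, and set
$$\hat A=\sum_{j=1}^d\hat H_1(o_j)o_j^\top,\qquad\hat S=\frac B{2K_1}\sum_{k=1}^{K_1}\mathrm{sym}(y_ky_k'^\top).\tag{2.1}$$
If $\hat A$ is singular, its inverse is read as zero.

**Theorem 2.2 (Operator norm).** *Let Assumptions 2.1–2.4 hold, and let $\lambda d^2\le N$. Then*
$$\mathbb E_1\mathcal L_2\big(\hat A^{-1}\hat S\hat A^{-\top}-\Sigma\big)\lesssim(\lambda d^2/N)^\beta+d\sqrt{B/N}.$$

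The first term dominates whenever $d^2\le N/B^s$.

For a unit vector $v$ given in advance, we first form an estimate $\hat w$ of $A^{-\top}v$. We then compute $y=\hat S\hat w$ from fresh batches, and set
$$\hat\sigma_v^2=2v^\top\mathrm{Solve}(y,r_*,N)-\hat w^\top y,\qquad r_*=\max\big(N^{-1/(2s)},\sqrt{d/N}\big).$$

**Theorem 2.3 (One functional).** *Let Assumptions 2.1–2.4 hold.*

*(a) If $\nabla h$ is symmetric on $\Theta$, take $\hat w=\mathrm{Solve}(v,(d/N)^{1/(2s)},N)$. Then*
$$\mathbb E_1|\hat\sigma_v^2-v^\top\Sigma v|\lesssim N^{-\beta}+\sqrt{(d+B)/N}.$$

*(b) In general, if $\lambda d^2\le N$, take $\hat w=\hat A^{-\top}v$. The same bound holds with the additional term $(\lambda d^2/N)^{2\beta}$.*

**Remark 3.** Part (a) covers state-independent Markovian sampling, since $h$ is then a gradient. It needs only $O(d)$ memory. The extra term in (b) is negligible when $\lambda d^2\le\sqrt N$.

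For the lower bounds, let $\mathcal G$ be the class of Euclidean models with
$$F(\theta,x)=\tfrac12\|\theta-x\|_2^2,\qquad P_\theta(x,\cdot)=N\big(\theta-h(\theta),\varsigma(\theta)I\big).$$
Here $h$ is a gradient field satisfying Assumptions 2.1–2.2 with $(\gamma,\rho,L)=(1,\frac12,2)$, and $\varsigma:\Theta\to[\frac12,2]$ is $1$-Lipschitz. These models satisfy Assumptions 2.3–2.4 with $V\equiv1$, $\tau=1$, $D=d$ and $\sigma_k=\sqrt{2k}$. The loss is known and the gradient reveals $x_k$, so access to the raw data would not help.

**Theorem 2.4 (Lower bounds).** *Let $d\le n/16$. There is $c=c(s)>0$ for which every online algorithm satisfies the following.*

*(a) For $i=0,1,2$ and any output $\tilde\Sigma$,*
$$\sup_{\mathcal G}\mathbb E_1\mathcal L_i(\tilde\Sigma-\Sigma)\ge c\Big(\min(1,d^i/n)^\beta+\sqrt{d/n}\Big).$$

*(b) If $d\ge\log(4n)$, then for any output $\tilde\theta_1$,*
$$\sup_{\mathcal G}\mathbb P\big(|\tilde\theta_1-\theta_1^*|\ge c(d/n)^{s/2}\big)\ge1/4.$$

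A confidence interval in high dimension also needs a center with small bias. Define Newton$(0,n')=0$. For $\ell\ge1$, define Newton$(\ell,n')$ as follows.

1. Compute $u_i=\mathrm{Newton}(\ell-1,N)$ successively for $i=1,\dots,q$.
2. For each nonempty $I\subseteq\{1,\dots,q\}$, call Probe$(\bar u_I,r,N)$, where $\bar u_I=|I|^{-1}\sum_{i\in I}u_i$. Put
$$G=\sum_I\alpha_I\sum_{j=2}^q\hat H_j(\bar u_I),\qquad\alpha_I=\frac{(-1)^{q-|I|}|I|^q}{q!}.$$
3. Return $-\mathrm{Solve}(\mathrm{Mean}(p,n')+G,\,r,N)$.

After Algorithm 1, set $\hat\theta=p+\mathrm{Newton}(q,n-c_0N)$. The recursion makes a bounded number of calls. After enlarging $c_0$, the whole procedure uses at most $n$ observations and $O(d)$ memory.

**Theorem 2.5 (Confidence intervals).** *Consider a sequence of problems satisfying Assumptions 2.1–2.4 with fixed $s,\gamma,\rho,L,(\sigma_k)$. Suppose that*
$$\kappa^2:=\frac{Dn^{1/s}+B\log n}n\to0.$$
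*Take $r=n^{-1/(2s)}$ and $N=\lceil n\sqrt\kappa\rceil$. For any unit functionals $v=v_n$ with $\liminf v^\top\Sigma v>0$, we have $v^\top\hat\Sigma v/v^\top\Sigma v\to1$ in probability and*
$$\frac{\sqrt n\,v^\top(\hat\theta-\theta^*)}{|v^\top\hat\Sigma v|^{1/2}}\Rightarrow N(0,1).$$

**Remark 4.** The resulting intervals have the width prescribed by (1.2). For $D=d$ the dimension condition is $d=o(n^{1-1/s})$. By Theorem 2.4(b), uniform root-$n$ consistency is impossible when $d/n^{1-1/s}\to\infty$. For $D=\log(2d)$ the dimension condition becomes $\log d=o(n^{1-1/s})$.

## 3 Conclusion and Future Work

A learner who chooses its deployments can estimate the Polyak–Ruppert covariance at a rate that approaches $n^{-1/2}$ as the smoothness increases. We have identified the optimal dependence on dimension for the marginal variances and for the full matrix.

Some gaps remain. Without sub-Gaussian noise, the operator-norm bound loses an arbitrarily small power of $d$. For one functional with a nonsymmetric Jacobian, our bounds need not match beyond $d\asymp n^{1/4}$. We have not optimized the constants, and the procedures take $n,s,\gamma,\rho,B,D$ as inputs.

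Knowledge of $n$ can be removed under a common drift condition $P_\theta V\le aV+b$ with $a<1$. This condition keeps $\mathbb EV(x_k)$ bounded, so restarting at times $2^j$ preserves the rates of Theorems 2.1–2.3. Adaptation to $s$ and $B$ is left open.

## A Auxiliary results from the literature

In this appendix, $C$ and $c$ are universal constants, and matrix norms are spectral norms.

**(A1)** (Davydov; Hall and Heyde, 1980.) If $X,Y$ are measurable with respect to $\sigma$-fields with strong mixing coefficient $\alpha$, then $|\mathrm{Cov}(X,Y)|\le8\alpha^{1/2}[X]_4[Y]_4$. For a stationary chain at lag $k$, one has $\alpha\le\int\|P^k(x,\cdot)-\pi\|_{TV}\,\pi(dx)$.

**(A2)** (Nemirovski; Dümbgen et al., 2010.) Independent centered vectors $Y_k\in\mathbb R^J$ satisfy $\mathbb E\|\sum_kY_k\|_\infty^2\le C\log(2J)\sum_k\mathbb E\|Y_k\|_\infty^2$.

**(A3)** (Tropp, 2016.) If $Z=\sum_jW_j$ is a sum of independent centered $d\times d$ matrices, then
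$$[Z]_2\le C\sqrt{\log(2d)\max\big(\|\mathbb EZZ^\top\|,\|\mathbb EZ^\top Z\|\big)}+C\log(2d)\Big[\max_j\|W_j\|\Big]_2.$$

**(A4)** (Meckes, 2019, Chapter 5.) Let $d\ge3$ and let $O$ be uniform on $SO(d)$. If $f$ is $a$-Lipschitz in the Frobenius metric, then $\mathbb P(|f(O)-\mathbb Ef(O)|>t)\le2e^{-cdt^2/a^2}$.

**(A5)** (Net argument; Vershynin, 2018, Section 4.4.) If a random $d\times d$ matrix satisfies $\mathbb P(|u^\top Xv|>t)\le2e^{-t^2/a^2}$ for all Euclidean unit vectors $u,v$ and all $t>0$, then $[X]_2\le Ca\sqrt d$.

**(A6)** (Tsybakov, 2009, Chapter 2.) If $J\ge2$ laws have pairwise Kullback–Leibler divergences at most $\frac1{16}\log J$, every test among them has maximal error probability at least $1/4$. This follows from Fano's inequality for $J\ge3$ and Pinsker's inequality for $J=2$. Also, by the Varshamov–Gilbert bound, $\{0,1\}^d$ contains at least $\max(2,2^{d/8})$ points at pairwise Hamming distance at least $d/8$.

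## B Proof details for Theorem 2.1

We state five lemmas and then prove the theorem. The lemmas are proved in Appendix C.

Each procedure is a sequence of blocks of deterministic lengths. A block holds some $\theta$ fixed and begins with $B$ discarded steps. In the *ideal run*, the state after these $B$ steps is replaced by a fresh draw from $\pi_\theta$.

**Lemma B.1.** *The outputs of the real and ideal runs are within $n^{-3}$ in total variation.*

Since our losses are bounded by one, all upper bounds may be proved for the ideal run. We do so from now on. Put $\epsilon=\sqrt{D/N}$ and
$$A_p=\nabla h(p),\qquad\Sigma_p=A_p^{-1}S(p)A_p^{-\top},\qquad H_j(u)=\frac1{j!}\nabla^jh(p)[u,\dots,u].$$
Assumption 2.1 gives $\|A_p^{-1}\|,\|A^{-1}\|\le\gamma/(1-\rho)$. Assumption 2.4 gives $|u^\top S(p)v|\le\sigma_2^2$ for unit functionals. As $\nabla h$ is Lipschitz, it follows that
$$|u^\top(\Sigma_p-\Sigma)v|\lesssim\|p-\theta^*\|\quad\text{for all unit functionals }u,v.\tag{B.1}$$

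**Lemma B.2.** *We have $\|p\|\le2$ and $[p-\theta^*]_k\lesssim\epsilon$.*

In the next three lemmas, expectations are conditional on the history before the call. The unit functionals $v,w$ may depend on that history.

**Lemma B.3.** *For $m\ge B$, the pair $(y,y')=\mathrm{Batch}(m)$ is centered and satisfies*
$$[y]_k+[y']_k\lesssim\sqrt{D/m},\qquad[w^\top y]_k+[w^\top y']_k\lesssim m^{-1/2},$$
$$\frac m2\,\mathbb E(v^\top y)(w^\top y')=v^\top S(p)w+O(1/n).$$

**Lemma B.4.** *For $r\le1$, Probe$(u,r,m)$ returns*
$$\hat H_j(u)=H_j(u)+(\|u\|/r)^j\big(a_j(e)+\zeta_j\big).$$
*The maps $a_j$ depend only on $p$ and $r$. On the unit ball, their norms and Lipschitz constants are $O(r^s)$, and $a_1$ is odd. Each $\zeta_j$ is centered, with $[\zeta_j]_k\lesssim\sqrt{D/m}$ and $[w^\top\zeta_j]_k\le C(q)\sigma_km^{-1/2}$.*

**Lemma B.5.** *If $\sqrt{D/m}\le r\le1$, then $\mathrm{Solve}(y,r,m)=A_p^{-1}y+M+R$, where $\mathbb EM=0$ and*
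$$[R]_k\lesssim\|y\|r^{s-1},\qquad[M]_k\lesssim\frac{\|y\|\sqrt D}{r\sqrt m},\qquad[w^\top M]_k\lesssim\frac{\|y\|}{r\sqrt m}.$$

**Proof of Theorem 2.1.** Condition on $p$. The $K$ repetitions are then independent and identically distributed. The definition of $m$ gives $\sqrt{D/m}\le r$, so Lemma B.5 applies. For one repetition, write
$$z=U+R,\qquad z'=U'+R',\qquad U=A_p^{-1}y+M,\qquad U'=A_p^{-1}y'+M'.$$
Lemmas B.3 and B.5 give
$$[U]_4\lesssim\sqrt{D/m},\qquad[w^\top U]_4\lesssim m^{-1/2},\qquad[R]_4\lesssim r^{s-1}\sqrt{D/m},\tag{B.2}$$
and the same bounds hold for $U'$ and $R'$.

The vector $M'$ is centered given $(y,y',M)$, and $M$ is centered given $(y,y')$. Hence $\mathbb EUU'^\top=A_p^{-1}\mathbb E(yy'^\top)A_p^{-\top}$. By Lemma B.3, uniformly over unit functionals,
$$\frac m2\,u^\top\mathbb E(UU'^\top)v=u^\top\Sigma_pv+O(1/n).\tag{B.3}$$

Write $\hat\Sigma=\Sigma^\circ+E$, where
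$$\Sigma^\circ=\frac m{2K}\sum_k\mathrm{sym}(U_kU_k'^\top),\qquad E=\frac m{2K}\sum_k\mathrm{sym}\big(R_kU_k'^\top+U_kR_k'^\top+R_kR_k'^\top\big).$$
By (B.2), $m(u^\top U)(v^\top U')$ has bounded second moment. Together with (B.1) and (B.3), this gives
$$\mathbb E|u^\top(\Sigma^\circ-\Sigma)v|\lesssim K^{-1/2}+\|p-\theta^*\|.\tag{B.4}$$
We have $K\ge N/(2m)$ and $D\le m$. By Lemma B.2, the right side of (B.4) therefore has expectation $O(\sqrt{m/N})$.

*Part (a).* Put $\chi=\sqrt D\,r^{s-1}$. By (B.2) and the Cauchy–Schwarz inequality, $\mathbb E|u^\top Ev|\lesssim\chi+\chi^2$. This proves the claim when $\chi\le1$. Otherwise the claim is trivial.

*Part (b).* In the Euclidean norm, $\mathcal L_1(ab^\top)\le\|a\|\|b\|/d$. Thus (B.2) yields
$$\mathbb E\mathcal L_1(E)\lesssim\frac md\cdot\frac dm\,r^{s-1}=r^{s-1}.$$
For $\Sigma^\circ$, average (B.4) over the coordinate vectors $u=v=e_j$.

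*Part (c).* The largest absolute entry of $ab^\top$ is $\|a\|_\infty\|b\|_\infty$. So (B.2) gives $\mathbb E\max_{i,j}|E_{ij}|\lesssim Dr^{s-1}$. By (B.2) and (A2),
$$\mathbb E\max_{i,j}|\Sigma^\circ_{ij}-\mathbb E\Sigma^\circ_{ij}|\lesssim D\sqrt{\log(2d)/K}.$$
Each $e_j$ is a unit functional, so (B.1) and (B.3) control all entries of $\mathbb E\Sigma^\circ-\Sigma$ at once. Averaging over $p$ completes the proof. ∎

## C Proofs of the lemmas used in Theorem 2.1

**Proof of Lemma B.1.** Let run $j$ use the ideal replacement in its first $j$ blocks only. Runs $j-1$ and $j$ have the same law up to the start of block $j$. They also follow the same transition rules after its burn-in. Their distance is thus at most $\mathbb EV(x)e^{-B/\tau}$, where $x$ is the state entering block $j$ in the ideal run.

For $j=1$, this state is $x_0$. For $j>1$, it has law $\pi_{\theta'}$ given the preceding deployment $\theta'$. In both cases $\mathbb EV(x)\le\bar V$. Each of the at most $n$ blocks therefore contributes at most $n^{-4}$. ∎

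**Proof of Lemma B.2.** A reset cannot increase the error, because $\|p\|>2$ implies $\|p-\theta^*\|>1\ge\|\theta^*\|$. The map $\theta\mapsto\theta-\gamma h(\theta)$ is a $\rho$-contraction with fixed point $\theta^*$. Minkowski's inequality gives
$$[p-\theta^*]_k\le\rho^{T_0}+\gamma\sigma_k\sum_{j\ge0}\rho^j\sqrt{D/(N\rho^j)}\lesssim\epsilon.\qquad∎$$

**Proof of Lemma B.3.** The mean $h(p)$ cancels in the differences. The moment bounds follow from Assumption 2.4, since $m+2B\le3m$.

By (A1), the sum of the absolute covariances of $v^\top\xi_0$ and $w^\top\xi_j$ over $|j|>B$ is at most
$$16\sigma_4^2\sum_{j>B}\big(\bar Ve^{-j/\tau}\big)^{1/2}\le32\sigma_4^2\tau n^{-2}\lesssim1/n.$$
Here we used $\tau\le B\le n$. For each $i\in\{1,\dots,m\}$, the padded range contains every index within distance $B$ of $i$. Hence
$$\mathbb E\Big(\sum_{i=1}^mv^\top\xi_i\Big)\Big(\sum_{j=1-B}^{m+B}w^\top\xi_j\Big)=m\,v^\top S(p)w+O(m/n).\tag{C.1}$$
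The two stretches in Batch are independent, so their covariances add. ∎

**Proof of Lemma B.4.** All deployments lie in $\Theta$, since $\|p\|\le2$. Let
$$\mathcal R(x)=h(p+x)-h(p)-\sum_{j=1}^qH_j(x).$$
Taylor's theorem gives $\|\mathcal R(x)\|\le L\|x\|^s$ and $\|\nabla\mathcal R(x)\|\le L\|x\|^{s-1}$.

Let $l_{ji}$ be the coefficient of $t^j$ in the Lagrange polynomial of the node $t_i$, so that $c_j=\sum_il_{ji}Y_i$. Interpolation is exact on polynomials of degree at most $q$. The representation therefore holds with
$$a_j(e)=\sum_il_{ji}\mathcal R(t_ire),\qquad\zeta_j=\sum_il_{ji}\big(Y_i-h(p+t_ire)\big).$$
The bounds follow from those on $\mathcal R$ and from Assumption 2.4. Finally, $t_{q-i}=-t_i$ and $l_{1,q-i}=-l_{1i}$, so $a_1$ is odd. ∎

**Proof of Lemma B.5.** Put $r_t=r\omega^t$ and $m_t=\lceil m\omega^{-t}\rceil$. By Lemma B.4,
$$u_{t+1}=(I-\gamma A_p)u_t-\gamma\|u_t\|(b_t+\eta_t).\tag{C.2}$$
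Here $b_t$ is known at the start of round $t$, with $\|b_t\|\lesssim r_t^{s-1}$. Given the history at that time, $\eta_t$ is centered and satisfies
$$[\eta_t]_k\lesssim\frac{\sqrt D}{r_t\sqrt{m_t}}\le\frac{\omega^{-t/2}\sqrt D}{r\sqrt m}\le\omega^{-t/2},\qquad[w^\top\eta_t]_k\lesssim\frac{\omega^{-t/2}}{r\sqrt m}.\tag{C.3}$$
Consequently,
$$[u_{t+1}]_k\le\big(\rho+Cr_t^{s-1}+C\omega^{-t/2}\big)[u_t]_k.$$
The sum $\sum_{t<T}r_t^{s-1}$ is geometric with last term at most one, and $\sum_t\omega^{-t/2}<\infty$. It follows that $[u_t]_k\lesssim\rho^t\|y\|$ for $t\le T$.

Summing (C.2) over $t<T$ gives $\sum_{t<T}u_t=A_p^{-1}y+M+R$, with
$$M=-A_p^{-1}\sum_{t<T}\|u_t\|\eta_t,\qquad R=-A_p^{-1}\Big(\gamma^{-1}u_T+\sum_{t<T}\|u_t\|b_t\Big).$$
The claims on $M$ follow from (C.3) and Minkowski's inequality. For $R$, use $\rho^T=\omega^{-sT}<r^s$ and $\rho^tr_t^{s-1}=\omega^{-t}r^{s-1}$. ∎

## D Proofs of Theorems 2.2 and 2.3

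**Proof of Theorem 2.2.** Condition on $p$, and put $m_1=\lfloor N/d\rfloor$. By Lemma B.4,
$$\hat A-A_p=r^{-1}(\Phi+Z)O^\top.$$
The columns of $\Phi$ are the vectors $a_1(o_j)$. Given $O$, the columns $Z_j$ of $Z$ are independent centered probe noises.

*Bound on $\Phi$.* Fix unit vectors $u,v$. By the Cauchy–Schwarz inequality, the function
$$O\mapsto u^\top\Phi v=\sum_jv_j\,u^\top a_1(o_j)$$
is $O(r^s)$-Lipschitz in the Frobenius metric. For $d\ge3$ its mean is zero, because each $o_j$ is uniform on the sphere and $a_1$ is odd. So (A4) and (A5) give $[\Phi]_2\lesssim r^s$. For $d\le2$, the same bound follows from $\|a_1(o_j)\|\lesssim r^s$.

*Bound on $Z$.* Condition also on $O$. With sub-Gaussian noise, $u^\top Zv$ is sub-Gaussian with variance proxy $O(1/m_1)$. Then (A5) gives $[Z]_2\lesssim\sqrt{d/m_1}$.

In general, apply (A3) to $W_j=Z_je_j^\top$. Both $\|\mathbb EZZ^\top\|$ and $\|\mathbb EZ^\top Z\|$ are $O(d/m_1)$, and
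$$\Big[\max_j\|Z_j\|\Big]_2\lesssim d^{1/k}\sqrt{d/m_1}$$
for each fixed $k\ge2$. Choose $k>2/\iota$. In both cases we obtain $[Z]_2\lesssim\sqrt{\lambda d^2/N}=r^s$. Therefore
$$[\hat A-A_p]_2\lesssim r^{s-1}=(\lambda d^2/N)^\beta.\tag{D.1}$$

*Bound on $\hat S$.* By Lemma B.3 and the independence of the batches, for unit vectors $u,v$,
$$[u^\top(\hat S-S(p))v]_2\lesssim\sqrt{B/N}.\tag{D.2}$$
Bounding the spectral norm by the Frobenius norm gives $[\hat S-S(p)]_2\lesssim d\sqrt{B/N}$.

The map $(A,S)\mapsto A^{-1}SA^{-\top}$ is Lipschitz on a neighborhood of $(A,S(\theta^*))$ of constant radius. Hence
$$\min\big(1,\|\hat A^{-1}\hat S\hat A^{-\top}-\Sigma\|\big)\lesssim\|\hat A-A_p\|+\|\hat S-S(p)\|+\|p-\theta^*\|.$$
Take expectations and use Lemma B.2. ∎

**Proof of Theorem 2.3.** Put $w=A_p^{-\top}v$ and $\Delta^2=\mathbb E\min(1,\|\hat w-w\|^2)$.

In case (a), $w=A_p^{-1}v$. Lemma B.5 gives $\Delta^2\lesssim(d/N)^{2\beta}\le\sqrt{d/N}$, since $\beta\ge1/4$. In case (b), $\min(1,\|\hat w-w\|)\lesssim\|\hat A-A_p\|$. Then (D.1) gives $\Delta^2\lesssim(\lambda d^2/N)^{2\beta}$.

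The event $\|\hat w-w\|>1$ has probability at most $\Delta^2$. Condition on $(p,\hat w)$ outside this event, so that $\|\hat w\|\lesssim1$. By (D.2),
$$[y]_2\lesssim1+\sqrt{dB/N}\lesssim1,\qquad\big[(2w-\hat w)^\top(y-S(p)\hat w)\big]_2\lesssim\sqrt{B/N}.$$
Lemma B.5 now yields
$$\big[\hat\sigma_v^2-(2w-\hat w)^\top y\big]_2\lesssim r_*^{s-1}+\frac1{r_*\sqrt N}\lesssim N^{-\beta}+\sqrt{d/N}.$$
Since $S(p)$ is symmetric,
$$(2w-\hat w)^\top S(p)\hat w=v^\top\Sigma_pv-(\hat w-w)^\top S(p)(\hat w-w).$$
The last term contributes $O(\Delta^2)$ to the risk. The result follows from (B.1) and Lemma B.2. ∎

## E Proof of Theorem 2.4

Fix a smooth function $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$ and $0$ on $[1,\infty)$. We use two kinds of potentials:
$$\phi(x)=\tfrac12x^\top Wx\,\psi(\|x\|^2)\quad\text{with }W=W^\top,\ \|W\|\le1,\qquad\text{and}\qquad\phi(x)=\pm x_1\psi(\|x\|^2).$$
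Their derivatives of each fixed order are bounded in operator norm, independently of $d$. For $b\in(0,1]$ and $\|\mu\|\le\frac12$, consider
$$h(\theta)=\theta-\mu+c_1b^s(\nabla\phi)\big((\theta-\mu)/b\big).\tag{E.1}$$
The $j$th derivative of the last term is $O(c_1b^{s-j})$. Its $q$th derivative has increments at most
$$Cc_1b^{s-q}\min(1,\|\theta-\theta'\|/b)\le Cc_1\|\theta-\theta'\|^{s-q}.$$
For small $c_1=c_1(s)$, the root of $h$ is $\mu$ for the first kind of potential and $\mu\mp c_1b^se_1$ for the second. In both cases (E.1) is an admissible field for $\mathcal G$.

**1. Unknown Jacobian.** Take $\mu=0$, $\varsigma\equiv1$, the quadratic potential, and $b^{2s}=\min(1,d^i/n)$. With $a=c_1b^{s-1}$,
$$\Sigma_W=(I+aW)^{-2}=I-2aW+O(a^2)$$
in spectral norm. Choose a family of matrices $W$ as follows.

- For $i=0$, take $\{0,I\}$.
- For $i=1$, take the diagonal matrices given by the binary vectors in (A6).
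- For $i=2$, take a maximal $\frac12$-separated subset of the spectral unit ball of symmetric matrices. By comparison of volumes, it has at least $2^{d(d+1)/2}$ elements.

In each case the family has size $J\ge2$ with $\log J\gtrsim d^i$. Distinct members satisfy $\mathcal L_i(W-W')\ge1/8$. As $\mathcal L_i$ is a seminorm bounded by $\mathcal L_2$, we have $\mathcal L_i(\Sigma_W-\Sigma_{W'})\ge a/8$ for small $c_1$.

For any online algorithm, the chain rule bounds the divergence between two transcript laws by
$$\frac n2\sup_\theta\|h_W(\theta)-h_{W'}(\theta)\|^2\le Cc_1^2nb^{2s}\le Cc_1^2d^i.$$
This is at most $\frac1{16}\log J$ for small $c_1$. Apply (A6) to the test that selects the $\Sigma_W$ nearest to $\tilde\Sigma$. For some $W$, the error is at least $a/16$ with probability at least $1/4$. This proves the first term of (a).

**2. Unknown location.** If $d<\log(4n)$, then $\sqrt{d/n}\lesssim n^{-\beta}$ and (a) is proved. Assume now that $d\ge\log(4n)$.

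Draw $\mu\sim N(0,I/n)$ and run the algorithm on the base model $h(\theta)=\theta-\mu$, $\varsigma\equiv1$. Its data are independent $N(\mu,I)$ vectors, whatever it deploys. At any time, the posterior of $\mu$ is therefore Gaussian with covariance at least $I/(2n)$. Its density is at most $(n/\pi)^{d/2}$.

A ball of radius $b$ has volume at most $(2\pi eb^2/d)^{d/2}$. Take $b^2=d/(2e^3n)$. Each deployment then lies within $b$ of $\mu$ with probability at most $e^{-d}$. Also, $\mathbb P(\|\mu\|>\frac12)\le4d/n\le\frac14$. With probability at least $\frac12$, we thus have $\|\mu\|\le\frac12$ and no deployment enters the ball of radius $b$ around $\mu$.

Consider two models that agree with the base model outside this ball. Drive them with the same Gaussian innovations and the same internal randomness. On the event just described, they produce the same output. That output misses one of the two targets by at least half their separation. Averaging over $\mu$ and over the two models shows that some member of $\mathcal G$ incurs such an error with probability at least $1/4$.

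For (a), keep $h(\theta)=\theta-\mu$ and take
$$\varsigma(\theta)=1\pm c_1b\,\psi(\|\theta-\mu\|^2/b^2).$$
These functions are $1$-Lipschitz for small $c_1$, and the targets are $\Sigma=(1\pm c_1b)I$. Their separation is $2c_1b$ in each $\mathcal L_i$.

For (b), take $\varsigma\equiv1$ and use (E.1) with the second kind of potential. The targets $\theta_1^*$ are separated by $2c_1b^s$. ∎

## F Proof of Theorem 2.5

For large $n$ we have $m\le2\kappa^2n\le N$ and $\epsilon\le r$. Also $\sqrt D\,r^{s-1}\le\kappa$. Theorem 2.1(a) then gives $v^\top(\hat\Sigma-\Sigma)v\to0$ in probability. It remains to treat $\hat\theta$.

Write $X=O_*(a)$ if $[X]_k\lesssim a$ for every fixed $k$. By Hölder's inequality, such bounds multiply. Put $\delta=\theta^*-p$ and $\nu=\epsilon/(r\sqrt N)$. Since $r^s=n^{-1/2}\le N^{-1/2}\le\epsilon$,
$$\epsilon^s\le\epsilon r^{s-1}\le\nu,\qquad\epsilon N^{-1/2}\le\nu,\qquad\sqrt n\,\nu\le\sqrt\kappa.\tag{F.1}$$

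**1. Polarization.** Let $Q=H_2+\dots+H_q$, with $Q=0$ if $q=1$. Apply the polarization identity to the homogeneous polynomial $(t,u)\mapsto\sum_{j=2}^qt^{q-j}H_j(u)$ at the points $(1,u_i)$. This gives
$$\mathcal Q(u_1,\dots,u_q):=\sum_I\alpha_IQ(\bar u_I)=\sum_{j=2}^q\frac1{j!\binom qj}\sum_{i_1<\dots<i_j}\nabla^jh(p)[u_{i_1},\dots,u_{i_j}].\tag{F.2}$$
Thus $\mathcal Q$ is affine in each argument, and $\mathcal Q(\delta,\dots,\delta)=Q(\delta)$.

**2. Induction on the level.** Let $u=\mathrm{Newton}(\ell,n')$ with $n'\ge N$. Let $\bar\xi=\mathrm{Mean}(p,n')-h(p)$ be the noise in its third step, with $\bar\xi=0$ when $\ell=0$. We claim that, for every unit functional $w$ known at the time of the call,
$$u=O_*(\epsilon),\qquad w^\top(u-\delta+A_p^{-1}\bar\xi)=O_*(\nu+\epsilon^{\ell+1}).\tag{F.3}$$
For $\ell=0$, this is Lemma B.2. Suppose that it holds at level $\ell-1$.

By Lemma B.4, $G-\mathcal Q(u_1,\dots,u_q)$ is a fixed linear combination of terms
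$$(\|\bar u_I\|/r)^j(a_j+\zeta_j),\qquad j\ge2,$$
with $\|\bar u_I\|/r=O_*(\epsilon/r)$. It is therefore $O_*(\epsilon)$ in norm, and its inner product with $A_p^{-\top}w$ is $O_*(\nu)$.

It follows that $y=h(p)+\bar\xi+G=O_*(\epsilon)$. Lemma B.5 gives $u=-A_p^{-1}y-M-R=O_*(\epsilon)$. By the same lemma and (F.1), $w^\top(M+R)=O_*(\nu)$.

A Taylor expansion of $h(p+\delta)=0$ gives $h(p)=-A_p\delta-Q(\delta)+O_*(\epsilon^s)$. Combining these facts,
$$w^\top(u-\delta+A_p^{-1}\bar\xi)=-w^\top A_p^{-1}\big(\mathcal Q(u_1,\dots,u_q)-Q(\delta)\big)+O_*(\nu).$$

Replace the arguments of $\mathcal Q$ one at a time to write
$$\mathcal Q(u_1,\dots,u_q)-Q(\delta)=\sum_{i=1}^q\Lambda_i(u_i-\delta),$$
where $\Lambda_i$ is the linear part of $\mathcal Q(u_1,\dots,u_{i-1},\,\cdot\,,\delta,\dots,\delta)$. Only degrees $j\ge2$ occur in (F.2), so $\Lambda_i=O_*(\epsilon)$. Moreover, $\Lambda_i$ is measurable with respect to the history before the call that produces $u_i$.

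We may thus apply the induction hypothesis to $\Lambda_i^\top A_p^{-\top}w$, normalized to be a unit functional. Assumption 2.4 bounds the corresponding projection of that call's noise $A_p^{-1}\bar\xi$ by $O_*(N^{-1/2})$. Hence
$$w^\top A_p^{-1}\Lambda_i(u_i-\delta)=O_*\big(\epsilon(N^{-1/2}+\nu+\epsilon^\ell)\big)=O_*(\nu+\epsilon^{\ell+1}).$$
This proves (F.3).

Now take $\ell=q$ and $n'=n-c_0N$. Since $q+1\ge s$, (F.1) and (F.3) give
$$\sqrt n\,v^\top(\hat\theta-\theta^*)=-\sqrt n\,v^\top A_p^{-1}\bar\xi+O_*(\sqrt\kappa).\tag{F.4}$$

**3. The leading term.** Given $p$, the vector $\bar\xi$ averages a stationary stretch of length $n'$, and $n'/n\to1$. Let $J=\lfloor(n'/B)^{1/4}\rfloor$, which tends to infinity. Divide the stretch into $J$ blocks of length $l=\lfloor n'/J\rfloor-B$, each followed by a gap of length $B$. Fewer than $J$ terms remain, and $Jl/n'\to1$.

After projection on $A_p^{-\top}v$, the gaps and the remaining terms contribute $O(J\sqrt B)=o(\sqrt n)$ in $L^2$. The argument of Lemma B.1 shows that the blocks are within $Jn^{-4}$ in total variation of independent copies.

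By (C.1) and the Cauchy–Schwarz inequality, each projected block sum has variance
$$l\Big(v^\top\Sigma_pv+O\big(n^{-1}+\sqrt{B/l}\big)\Big),$$
where $B/l\to0$. Its fourth moment is $O(l^2)$. By (B.1), $v^\top\Sigma_pv/v^\top\Sigma v\to1$ in probability. Lyapunov's theorem, applied conditionally on $p$, therefore gives
$$\frac{\sqrt n\,v^\top A_p^{-1}\bar\xi}{(v^\top\Sigma v)^{1/2}}\Rightarrow N(0,1).$$
The theorem follows from (F.4), Slutsky's lemma and Lemma B.1. ∎
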